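\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\title{First-order transition on the yrast line\\ of weakly interacting trapped bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the yrast line of $N$ harmonically trapped bosons with a repulsive short-range interaction for $0<L/N\le 1$, in the limit $N\to\infty$ at small but finite coupling $\gamma=gN/\hbar\omega$. All Landau levels are kept. To first order in $\gamma$ the line is known to be straight and free of phase transitions. We prove that for every sufficiently small $\gamma>0$ it has exactly one transition in $0<L/N<1$, and that this transition is of first order. The slope of the line and the occupation numbers jump, and an octupole condensate with threefold symmetry gives way to an asymmetric state that evolves into the vortex. In two dimensions the transition lies at $L/N=1.056\ldots\times\gamma+O(\gamma^2)$. It occurs in every axially symmetric three-dimensional harmonic trap as well.
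\end{abstract}

How a trapped Bose gas acquires its first vortex is recorded in its yrast line, the lowest energy $E(N,L)$ of $N$ bosons with angular momentum $L$. Mottelson \cite{Mottelson} argued that a weakly repulsive gas stores small angular momenta in quadrupole and octupole surface modes, and that a quantum phase transition separates this regime from the vortex at $L=N$. Bertsch and Papenbrock \cite{BP} diagonalized a contact interaction of strength $g$ within the lowest Landau level (LLL). For $2\le L\le N$ they found the straight line $E=L\hbar\omega+gN(2N-L-2)/2$ and a closed form for the wave functions, and they concluded that there is no transition in the limit of weak interaction. Their states were later proved to be eigenstates \cite{SW,JK,PB} and ground states \cite{HV,LS}. For large $N$ the LLL problem is described by mean-field theory \cite{LSY}, whose minimizers for $L\le N$ form a smooth family of single vortices \cite{Vorov,GGT,Schwinte}. Kavoulakis, Mottelson and Pethick \cite{KMP} showed that the quadrupole mode dominates this family at small $L/N$. The changes of symmetry that they found, like those of Ref.~\cite{BR}, lie at $L>N$. Beyond the LLL, mean-field minimizers with prescribed angular momentum are known to exist \cite{NSS}, and numerical spectra show that the most easily excited multipole rises with the coupling \cite{Dalfovo}.

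In this letter we remove the restriction to the LLL and follow the yrast state over the whole range $0<L/N\le1$. The restriction is not harmless, because within the LLL the quadrupole and octupole modes cost exactly the same energy per unit of angular momentum. We show that the higher Landau levels decide this tie in favor of the octupole, however weak the coupling is. The state at small $L/N$ then has a symmetry that the single vortex lacks, and we prove that it loses this symmetry in one discontinuous step. The argument is analytical throughout.

We use oscillator units and treat $d=2$ and $d=3$ dimensions together. For $d=3$ the trap has an arbitrary fixed axial frequency $\lambda>0$. Let $h$ be the one-body oscillator Hamiltonian with its ground state energy subtracted, $\ell$ the angular momentum about the axis, and $k=h-\ell\ge0$. The kernel of $k$ is the LLL, with projector $\Pi$ and basis $\phi_m=z^m\phi_0/\sqrt{m!}$, where $z=r_1+ir_2$ and $\phi_0$ is the oscillator ground state. The Hamiltonian is
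\begin{equation}\label{ham}
\hat H=\sum_{i=1}^N h_i+\frac gI\sum_{i\ne j}w_a(\mathbf r_i-\mathbf r_j),\qquad I=\int\phi_0^4,\qquad g=\frac\gamma N .
\end{equation}
Here $w_a$ is a Gaussian of unit integral and width $a$. It regularizes the contact interaction, which has no meaning as it stands outside the LLL. As $N\to\infty$ we let $a\to0$ with $Na^d\to\infty$. Projected onto the LLL at $a=0$, Eq.~(\ref{ham}) is the Hamiltonian of Ref.~\cite{BP}, with the same $g$.

The limit will be expressed through the Gross-Pitaevskii problem
\begin{equation}\label{gp}
e(l)=\min\{\cE(u):\ \|u\|=1,\ \cL(u)=l\},\qquad \cE(u)=\langle u,hu\rangle+\gamma\cV(u),
\end{equation}
where $\cV(u)=I^{-1}\int|u|^4$ and $\cL(u)=\langle u,\ell u\rangle$. The function $u$ ranges over the space $\cH$ with norm $\|u\|_\cH^2=\langle u,(1+h)u\rangle$, which is compactly embedded in $L^2$ and $L^4$. The trap enters our formulas through the number
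\begin{equation}\label{delta}
\delta=\frac38\int_0^1\frac{d\tau}{\tau}\left[\frac{1+2X-16X^2+16X^3}{(1-X)^4}\,B(\tau)-1\right],\qquad X=\frac\tau4,
\end{equation}
with $B=1$ for $d=2$ and $B=(1-\tau^\lambda/4)^{-1/2}$ for $d=3$. It is always positive, and $\delta=\frac38\ln\frac43+\frac{65}{144}$ for $d=2$. Constants in error terms depend only on the trap.

\medskip\noindent\textbf{Theorem.} \emph{There is a $\gamma_0>0$ such that the following holds for $0<\gamma<\gamma_0$.}

\emph{(A) The function $e(l)$ is continuous on $[0,1]$ and real analytic on $(0,1)$ except at one point $l_c$, where it has a kink:}
\begin{equation}\label{main}
l_c=\frac{17}{9}\,\delta\,\gamma+O(\gamma^2),\qquad e'(l_c+)-e'(l_c-)=-\frac{12}{17}\,\gamma\,l_c^2\,[1+O(\gamma)] .
\end{equation}

\emph{(B) For $l\in[0,1]$, $l\ne l_c$, the minimizer $u_l$ is unique up to a phase and a rotation about the axis. For $0<l<l_c$ it is invariant under rotation by $2\pi/3$. For $l_c<l<1$ no nontrivial rotation about the axis leaves it invariant, even up to a phase. At $l_c$ there are exactly two minimizers in this sense, one of each kind. At $l=1$ the minimizer is a centered vortex, $\ell u_1=u_1$.}

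\emph{(C) Let $N\to\infty$ with $L/N\to l\in(0,1]$. Then $E(N,L)/N\to e(l)$. For $l\ne l_c$, the occupation of $\phi_m$ in any yrast state, divided by $N$, tends to $n_m(l)=|\langle\phi_m,u_l\rangle|^2$. For $l<l_c$ we have $n_m=0$ unless $m$ is a multiple of three, and $n_3=\frac l3[1+O(\gamma)]$. At $l_c$ the fraction $n_2$ jumps from $0$ to $2l_c^2\,[1+O(\gamma)]$.}

\medskip
We begin the proof by replacing the constraint with a penalty. Put
\begin{equation}\label{pen}
\cG=\cV+\tfrac12\cL-1,\qquad \cP(u)=\gamma^{-1}\langle u,ku\rangle+\cG(u)+\tfrac12|\cL(u)-l| .
\end{equation}
If $\cL(u)=l$, then $\cE=l+\gamma(1-l/2+\cP)$. We shall minimize $\cP$ over all normalized $u$ and find that its minimizers satisfy $\cL=l$. They are therefore the minimizers of (\ref{gp}), and
\begin{equation}\label{eF}
e(l)=l+\gamma\,[\,1-l/2+F(l)\,],\qquad F(l)=\min\cP .
\end{equation}
The form of (\ref{pen}) shows that $F$ is Lipschitz continuous.

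We need the known solution in the LLL \cite{HV,LS,Schwinte} together with its second variation. Let $p=f(z)\phi_0=\sum c_m\phi_m$ be normalized, and write $z_{1,2}=(Z\pm\zeta)/\sqrt2$. The product $f(z_1)f(z_2)$ is a sum of orthogonal monomials $Z^n\zeta^m$, with $m$ even and squared norms $n!\,m!$. The total weight of $m=0$ is $\cV(p)$, and the mean value of $m$ is $\cL(p)-|Q|^2$, where $Q=\sum\sqrt{m+1}\,\bar c_mc_{m+1}$. Hence
\begin{equation}\label{sos}
\cG(p)=\tfrac12|Q|^2+\|W^{1/2}\,p\otimes p\|^2\ge0,
\end{equation}
where $W$ multiplies $Z^n\zeta^m$ by $\max(m/2-1,0)$.

The last term vanishes exactly when $f(z_1)f(z_2)$ has degree at most two in $\zeta$. Each zero of $f$ gives two roots $\pm\zeta$, so $f$ then has at most one zero. Its remaining factor $e^{\varphi}$ must make $\varphi(z_1)+\varphi(z_2)$ independent of $\zeta$, so $\varphi$ is affine. Thus $p$ is a magnetic translate of a combination of $\phi_0$ and $\phi_1$. Magnetic translations shift $Q$ by an arbitrary constant, and $Q=0$ fixes the translation. Up to a phase, the zeros of $\cG$ in the LLL are therefore
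\begin{equation}\label{psi}
\psi\propto\big[(1+\sigma)q+\sqrt\sigma\,z\big]e^{-\sqrt\sigma\,\bar qz}\phi_0,\qquad \sigma=1-|q|^2\in[0,1],\qquad \cL(\psi)=\sigma^2 .
\end{equation}
Rotations change the phase of $q$. We write $\psi_l$ for the state with $q\ge0$ and $\sigma=\sqrt l$. For $l>0$ the ratio $b=c_0/c_1=(1+\sigma)\sigma^{-5/2}q$ is a regular complex coordinate on this surface, because $|b|^2=(1+\sigma)^2(1-\sigma)\sigma^{-5}$ has a negative derivative on $0<\sigma\le1$.

For $l>0$ the second variation of (\ref{sos}) at $\psi_l$, in an LLL direction $v\perp\psi_l$, is
\[
\tfrac12|dQ(v)|^2+\|W^{1/2}(\psi_l\otimes v+v\otimes\psi_l)\|^2 .
\]
The condition on the degree in $\zeta$ is unchanged by shifting $z$ and by multiplying both functions by the same exponential $e^{cz}$. To count the null vectors of the second term we may thus take $f=z$. The polynomial $z_1z_2^n+z_1^nz_2$ has degree at most two in $\zeta$ only for $n=0,1,2$. This leaves four real null directions orthogonal to $\psi_l$. Among them are the two magnetic translations, on which $dQ$ is invertible. The full null space is therefore two-dimensional and is the tangent plane of the surface (\ref{psi}). In particular, the second variation is positive definite at fixed $b$.

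At $\psi_0=\phi_0$, on the other hand, the second variation is
\begin{equation}\label{diag}
\sum_{m\ge1}\left(2^{2-m}-2+\frac m2\right)|c_m|^2 .
\end{equation}
The coefficients vanish for $m=2,3$ and are positive otherwise. This is Mottelson's degeneracy.

The next two lemmas carry these facts to finite coupling. Since $\cP(\psi_l)=0$, only states with $\cP\le\gamma$ need to be considered.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\gamma_n\to0$ and $l_n\to l\in[0,1]$, and let $u_n$ be normalized with $\cP(u_n)\le\gamma_n$ for these parameters. Up to phases and rotations, $u_n\to\psi_l$ in $\cH$.}

\medskip
To see this, write
\[
\cP=(\gamma^{-1}-\tfrac12)\langle u,ku\rangle+\big[\tfrac12\langle u,hu\rangle+\cV-1\big]+\tfrac12|\cL-l| .
\]
The sequence is bounded in $\cH$, and $\langle u_n,ku_n\rangle\to0$. Any weak limit $p$ is normalized, lies in the LLL, and is a strong limit in $L^4$. At $p$ the bracket equals $\cG(p)\ge0$, while along the sequence it is at most $\gamma_n$. By lower semicontinuity $\cG(p)=0$ and $\langle u_n,hu_n\rangle\to\langle p,hp\rangle$. The convergence is therefore strong. The penalty tends to zero, so $\cL(p)=l$, which proves the lemma.

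It now suffices to work in two kinds of coordinates,
\begin{align}
u&=\sqrt{1-|\xi|^2-|\eta|^2-\|v\|^2}\;\phi_0+\xi\phi_2+\eta\phi_3+v, & v&\in Y=\{\phi_0,\phi_2,\phi_3\}^\perp,\label{chart1}\\
u&=\sqrt{1-\|v\|^2}\;\frac{\phi_1+b\phi_0}{\sqrt{1+b^2}}+v, & v&\in Y=\{\phi_0,\phi_1\}^\perp .\label{chart2}
\end{align}
The first is centered at $\phi_0$. The second, with $b$ real, is centered at a given $\psi_{l_*}$ with $0<l_*\le1$. In both cases $\langle u,ku\rangle=\langle v,kv\rangle$, and at the center $\cG$ is stationary on $\Pi Y$ with a positive definite second variation.

We introduce a multiplier $\nu$, centered at $0$, and let $\theta$ denote the real parameters contained in $(\xi,\eta,\nu)$ or $(b,\nu)$. Set
\[
J(\theta,v)=\cG(u)+\nu\cL(u),\qquad \Phi(\theta,v)=\gamma^{-1}\langle v,kv\rangle+J(\theta,v).
\]
Let $v_0(\theta)$ be the local minimizer of $J$ on $\Pi Y$, with value $G_0(\theta)$ and corresponding state $p_0(\theta)$. For $p$ in the LLL define
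\begin{equation}\label{S}
\cN(p)=\frac2I\,(1-\Pi)\,|p|^2p,\qquad \cS(p)=\langle\cN(p),k^{-1}\cN(p)\rangle .
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{On a neighborhood of the center that is independent of small $\gamma$, the function $\Phi(\theta,\cdot)$ is uniformly strictly convex and has a unique minimizer $v_\gamma(\theta)$. The minimum $G_\gamma(\theta)$ extends holomorphically to a fixed complex neighborhood, and uniformly there}
\begin{equation}\label{expand}
G_\gamma(\theta)=G_0(\theta)-\gamma\,\cS(p_0(\theta))+O(\gamma^2).
\end{equation}

The proof is a Lyapunov-Schmidt reduction that is uniform in $\gamma$. Let $A$ be the Hessian of $J$ in $v$ at the center, and put $A_\gamma=2\gamma^{-1}k+A$. As a quadratic form, $A_\gamma=(2\gamma^{-1}-1)k+h+C$. Here $C$ is independent of $\gamma$ and continuous on $L^2\cap L^4$, hence compact on $\cH$.

We claim that $A_\gamma\ge c(1+h)$ for small $\gamma$, with $c>0$. Otherwise there are $\gamma_n\to0$ and $\|v_n\|_\cH=1$ with $A_{\gamma_n}(v_n)\le o(1)$. A weak limit $v$ lies in $\Pi Y$ and satisfies $A(v)\le0$, so $v=0$. Then $C(v_n)\to0$ and $\langle v_n,hv_n\rangle\to1$, a contradiction. The claim gives the convexity and the existence of an analytic $v_0(\theta)$. It also shows that $A_\gamma^{-1}:Y^*\to Y$ is uniformly bounded.

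At $v_0$ the derivative $J_v$ vanishes on $\Pi Y$. On $(1-\Pi)Y$ it equals $2\,\mathrm{Re}\langle\,\cdot\,,\cN\rangle$ with $\cN=\cN(p_0)$, since $\ell$ commutes with $\Pi$. Functions in the LLL obey $\|p\|_\infty\le\mathrm{const}\,\|p\|$, so $\cN$ is a bounded cubic map into $\cH$. The operator $k^{-1}(1-\Pi)$ is bounded on $\cH$. Thus $\tilde v=v_0-\gamma k^{-1}\cN$ satisfies
\[
\Phi_v(\theta,\tilde v)=O(\gamma)\ \text{ in }Y^*,\qquad \Phi(\theta,\tilde v)=G_0-\gamma\cS(p_0)+O(\gamma^2).
\]
All these maps are real analytic, and the estimates persist after complexification.

The map $v\mapsto v-A_\gamma^{-1}\Phi_v=A_\gamma^{-1}(Av-J_v)$ is a contraction on a fixed complex ball, and it moves $\tilde v$ by $O(\gamma)$. Its fixed point $v_\gamma=\tilde v+O(\gamma)$ is holomorphic in $\theta$. Finally, the trapezoid rule is exact for the quadratic term $\gamma^{-1}\langle v,kv\rangle$, so
\[
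\Phi(\theta,\tilde v)-\Phi(\theta,v_\gamma)=\tfrac12\Phi_v(\theta,\tilde v)[\tilde v-v_\gamma]+O(\gamma^3)=O(\gamma^2).
\]
This proves Lemma 2.

By Cauchy's estimates, (\ref{expand}) may be differentiated freely. For every $u$ in the neighborhood and every small $\nu$, the lemma gives
\begin{equation}\label{lower}
\cP(u)\ge G_\gamma(\theta)-\nu l+c\,\|v-v_\gamma(\theta)\|_\cH^2+\tfrac14|\cL(u)-l| .
\end{equation}
The state with $v=v_\gamma(\theta)$ has $\cL=\partial_\nu G_\gamma$. If this equals $l$, then (\ref{lower}) is an equality for that state.

We now compute the reduced energy at small angular momentum, in the coordinates (\ref{chart1}). Rotations act by $(\xi,\eta)\to(e^{2i\vartheta}\xi,e^{3i\vartheta}\eta)$. The reflection $r_2\to-r_2$ combined with complex conjugation acts by $(\xi,\eta)\to(\bar\xi,\bar\eta)$. Because it is unique, $v_\gamma$ is covariant under both. The Taylor series of $G_\gamma$ therefore contains only the terms $x^iy^j\,\mathrm{Re}(\xi^3\bar\eta^2)^n$, where
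\[
x=|\xi|^2,\qquad y=|\eta|^2,\qquad t=-\mathrm{Re}\,\xi^3\bar\eta^2 .
\]
Now $\mathrm{Re}(\xi^3\bar\eta^2)^n$ is a polynomial in $t$ and $x^3y^2$. For complex arguments it is bounded by $(2|t|+|x^3y^2|^{1/2})^n$. Hence $G_\gamma=R(x,y,t,\nu)$ with $R$ holomorphic, and (\ref{expand}) holds for $R$ on a fixed polydisc.

Since (\ref{diag}) is diagonal, $v_0=O(x+y)$, and $G_0=\nu(2x+3y)$ up to quartic terms. By rotational invariance $v_0$ does not contribute to $\cS(p_0)$ at quadratic order. At $\xi=\eta=0$ the minimizing state is axially symmetric and has $\cL=0$. Consequently, at $x=y=t=0$,
\begin{equation}\label{linear}
R_x=2\nu-\gamma\beta_2+O(\gamma^2),\qquad R_y=3\nu-\gamma\beta_3+O(\gamma^2),\qquad R_\nu=0 .
\end{equation}
Here $\beta_m$ is the coefficient of $|c|^2$ in $\cS(p)$ for $p=\sqrt{1-|c|^2}\,\phi_0+c\phi_m$.

To find $\beta_m$ we use $k^{-1}(1-\Pi)=\int_0^1(\tau^{k/2}-\Pi)\,d\tau/2\tau$. In the plane $2/I=4\pi$, and the terms of $\pi|p|^2p$ that contribute are
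\[
e^{-|z|^2}\Big[\big(1-\tfrac32|c|^2\big)\phi_0+2|c|^2\frac{|z|^{2m}}{m!}\phi_0+2c\,\phi_m+\bar c\,\bar\phi_m\Big].
\]
Let $\chi_{n,m}$ be the normalized Laguerre eigenfunction with $n$ radial nodes and angular momentum $m\ge0$. Then $k/2=n$ on $\chi_{n,m}$ and $k/2=n+m$ on $\bar\chi_{n,m}$. The generating function of the Laguerre polynomials gives
\[
\langle\chi_{n,m},e^{-|z|^2}\phi_m\rangle=\binom{n+m}{n}^{1/2}2^{-n-m-1},\qquad
\sum_n\tau^n\Big\langle\chi_{n,0},e^{-|z|^2}\frac{|z|^{2m}}{m!}\phi_0\Big\rangle=\frac{(1-\tau)^m}{(2-\tau)^{m+1}} .
\]
With $X=\tau/4$, the coefficient of $|c|^2$ in the expectation value of $\tau^{k/2}$ in the vector $4\pi|p|^2p$ is then
\begin{equation}\label{T}
T_m(X)=4\left[\frac{2^{2-m}(1-2X)^m+4^{1-m}+X^m}{(1-X)^{m+1}}-\frac{3}{1-X}\right].
\end{equation}
As a check, $T_1=0$, as the separation of the center of mass requires.

For $d=3$ the vector carries the additional factor $\varphi_0^3/\!\int\varphi_0^4$, where $\varphi_0$ is the axial ground state. This Gaussian has weight $\binom{2j}{j}16^{-j}$ in the axial level $2j$, which multiplies (\ref{T}) by $B(\tau)$. In both dimensions, therefore,
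\[
\beta_m=\int_0^1\frac{d\tau}{2\tau}\,\big[T_m(\tau/4)B(\tau)-T_m(0)\big].
\]
From (\ref{T}),
\[
T_3-\tfrac32T_2=\frac34\,\frac{1+2X-16X^2+16X^3}{(1-X)^4}=\frac34\left[1+\frac{X(6-22X+20X^2-X^3)}{(1-X)^4}\right].
\]
The last bracket exceeds one for $0<X\le\frac14$, and $B\ge1$. Hence
\begin{equation}\label{split}
\beta_3-\tfrac32\beta_2=\delta>0 .
\end{equation}
For $d=2$ the integrals are elementary: $\beta_2=-\frac72\ln\frac43-\frac34$ and $\beta_3=-\frac{39}8\ln\frac43-\frac{97}{144}$.

We also need three nonlinear coefficients at $\gamma=0$. At the origin they are
\begin{equation}\label{nonlinear}
R_{yy}=2\kappa,\qquad R_{xy}=0,\qquad R_t=-2\kappa\alpha,\qquad\text{with}\quad\kappa=\frac{27}{34},\quad\alpha=\frac{4\sqrt2}{3}.
\end{equation}
The constant $\kappa$ is the octupole self-interaction found in Refs.~\cite{KMP,UN}. To derive it, take $\xi=\nu=0$. Covariance gives $Q=0$ and, up to normalization, $f=1+\eta z^3/\sqrt6+4C_2z^6+O(|\eta|^3)$ with $C_2=O(|\eta|^2)$. With $C_1=\eta^2/48$, the product $f(z_1)f(z_2)$ contains $(3C_1+15C_2)Z^2\zeta^4+(C_2-C_1)\zeta^6$. By (\ref{sos}),
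\[
\cG=48\,|3C_1+15C_2|^2+1440\,|C_2-C_1|^2+O(|\eta|^5).
\]
The minimum of the first two terms over $C_2$ is $\frac{31104}{17}|C_1|^2=\kappa y^2$.

For the other two coefficients we put $\rho=|\xi|$ and define, for any $\gamma$,
\[
\tilde R(\rho,y,\nu)=R(\rho^2,y,\rho^3y,\nu).
\]
Expanding (\ref{psi}) gives $\xi=-\sigma/\sqrt2+O(\sigma^2)$ and $\eta^2=\frac23\sigma^3+O(\sigma^4)$. Along the family $\psi_l$ we thus have
\begin{equation}\label{curve}
t=\rho^3y,\qquad y=\alpha\rho^3+O(\rho^4),\qquad l=2\rho^2+O(\rho^3).
\end{equation}
At $\gamma=\nu=0$ the function $\tilde R$ is nonnegative for $\rho,y\ge0$ and vanishes on this curve. Hence $\tilde R_\rho=\tilde R_y=0$ there. Along the curve, $\tilde R_y=R_{xy}\rho^2+(2\kappa\alpha+R_t)\rho^3+O(\rho^4)$, with the derivatives taken at the origin. This yields the rest of (\ref{nonlinear}).

The problem can now be reduced to the single variable $\rho$. Near the origin, and for small $\gamma$, we have $R_t<0$ and $\tilde R_{yy}>0$. Consider the equations
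\begin{equation}\label{ynu}
\tilde R_y=0,\qquad\tilde R_\nu=l
\end{equation}
for $(y,\nu)$, where $y$ may for the moment have either sign. At the origin with $\gamma=0$ their Jacobian matrix is $\left(\begin{smallmatrix}2\kappa&3\\3&0\end{smallmatrix}\right)$. They therefore have an analytic solution $y(\rho,l)$, $\nu(\rho,l)$ on a fixed neighborhood. Let $\Gamma(\rho,l)$ be the value of $\tilde R-\nu l$ on this solution. All these functions differ from their $\gamma=0$ versions by $O(\gamma)$ on a fixed complex neighborhood.

Choose $\rho_0$ small, and then $l_0\le\rho_0^2$ small. By Lemma 1, for $l\le l_0$ and small $\gamma$ every state with $\cP\le\gamma$ lies, after a change of phase, in the region just described, with $\rho\le\rho_0$. We apply (\ref{lower}) with $\nu=\nu(\rho,l)$. Using $t\le\rho^3|\eta|^2$, and then the convexity in $y$, we get
\begin{equation}\label{chain}
\cP(u)\ge R(\rho^2,|\eta|^2,t,\nu)-\nu l\ge\tilde R(\rho,|\eta|^2,\nu)-\nu l\ge\Gamma(\rho,l).
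\end{equation}
Equality holds exactly when $|\eta|^2=y(\rho,l)$, $t=\rho^3|\eta|^2$ and $v=v_\gamma$. If $y(\rho,l)\ge0$, these conditions define one state up to rotation, and it has $\cL=l$. It remains to minimize $\Gamma$ over $0\le\rho\le\rho_0$ and to check the sign of $y$ at the minimum.

We have $\Gamma_\rho=2\rho D$, where
\[
D(\rho,l)=R_x+\tfrac32\rho\,y\,R_t
\]
is evaluated on the solution of (\ref{ynu}). At the origin with $\gamma=0$, differentiating (\ref{ynu}) gives $y_l=1/3$ and $\nu_l=-2\kappa/9$. Hence $D_l=-4\kappa/9=-6/17$ there. The zeros of $D$ thus form an analytic curve $l=\Lambda(\rho)$, and
\begin{equation}\label{factor}
\Gamma_\rho=2\rho\,M(\rho,l)\,[\Lambda(\rho)-l],\qquad M=\tfrac6{17}+O(\rho+l+\gamma)>0 .
\end{equation}
For $\gamma=0$ this curve is (\ref{curve}), so $\Lambda''=4+O(\rho+\gamma)$ and $\Lambda$ is strictly convex.

Let $l_s=\Lambda(0)$. At $(\rho,l)=(0,l_s)$ both $y$ and $\nu$ are $O(\gamma)$, and $R_x=R_y=0$. By (\ref{linear}) and (\ref{nonlinear}), these two equations read $2\nu=\gamma\beta_2$ and $3\nu+2\kappa y=\gamma\beta_3$, up to $O(\gamma^2)$. With (\ref{split}) we obtain
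\begin{equation}\label{ls}
y=\frac{\delta\gamma}{2\kappa}+O(\gamma^2),\qquad l_s=R_\nu=3y+O(\gamma^2)=\frac{17}9\,\delta\gamma+O(\gamma^2).
\end{equation}
Since $\tilde R$ has no term linear in $\rho$, the $\rho$ derivatives of $y$ and $\nu$ vanish at $\rho=0$. Hence $D_\rho(0,l_s)=\frac32yR_t=-\kappa\alpha l_s+O(\gamma^2)$, and $\Lambda'(0)=-D_\rho/D_l=-\frac94\alpha l_s+O(\gamma^2)$. Altogether,
\begin{equation}\label{Lambda}
\Lambda(\rho)=l_s-3\sqrt2\,l_s\,\rho+2\rho^2+O(\gamma^2\rho+\gamma\rho^2+\rho^3).
\end{equation}
The negative linear term makes the transition discontinuous. It comes from the invariant $t$, which is cubic in the quadrupole amplitude, so this is an instance of Landau's rule that a cubic invariant prevents a continuous transition.

In detail, $\Lambda$ attains its minimum $l_m=l_s-O(\gamma^2)$ at a positive $\rho$ of order $\gamma$. For $l\le l_m$, Eq.~(\ref{factor}) shows that $\Gamma$ increases strictly with $\rho$. For $l_m<l\le l_0$ the only competitor of $\rho=0$ is the largest root $\rho_+(l)$ of $\Lambda(\rho)=l$, which is analytic in $l$. The energy difference $\Delta(l)=\Gamma(\rho_+,l)-\Gamma(0,l)$ obeys
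\begin{equation}\label{slope}
\Delta'(l)=\int_0^{\rho_+}2\rho\,D_l\,d\rho<0 .
\end{equation}
By (\ref{factor}), $\Delta(l_m)>0$ and $\Delta(l_s)<0$. So $\Delta$ has exactly one zero $l_c$, and $l_m<l_c<l_s$. The minimum of $\Gamma$ lies at $\rho=0$ for $l<l_c$, at $\rho_+$ for $l>l_c$, and at both points for $l=l_c$.

The root $\rho_c=\rho_+(l_c)$ is of exact order $\gamma$. Inserting (\ref{Lambda}) into $\int_0^{\rho_c}\rho M[\Lambda(\rho)-\Lambda(\rho_c)]\,d\rho=0$ gives $\sqrt2\,l_s\rho_c^3-\rho_c^4=O(\gamma^5)$. With (\ref{slope}), it follows that
\begin{equation}\label{jump}
\rho_c=\sqrt2\,l_c\,[1+O(\gamma)],\qquad\Delta'(l_c)=-\tfrac6{17}\rho_c^2\,[1+O(\gamma)] .
\end{equation}

We still have to check the sign of $y$. At $\rho=0$, Eq.~(\ref{linear}) shows that $l=R_\nu=y\,[3+O(\gamma)]$ for $l\le l_c$, so $y\ge0$. On the curve $l=\Lambda(\rho)$, comparison with (\ref{curve}) and (\ref{ls}) gives
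\begin{equation}\label{ybranch}
y=\alpha\rho^3[1+O(\rho)]+\frac{\delta\gamma}{2\kappa}[1+O(\rho+\gamma)]>0 .
\end{equation}
The bound (\ref{chain}) is therefore attained, and $F(l)=\min_\rho\Gamma(\rho,l)$. Equations (\ref{eF}), (\ref{ls}) and (\ref{jump}) now give (\ref{main}).

For $\rho=0$, rotation by $2\pi/3$ fixes $(\xi,\eta)$ and hence the minimizer. For $\rho=\rho_+$, the amplitudes of $\phi_0$, $\phi_2$ and $\phi_3$ are all nonzero, so no nontrivial rotation fixes the minimizer, even up to a phase. This proves (A) and (B) for $l\le l_0$.

We next show that nothing further happens on the way to the vortex. Fix $l_*\in[l_0/2,1]$ and use the coordinates (\ref{chart2}). A rotation and a change of phase make $c_1>0$ and $b\ge0$. The function $G_\gamma$ is analytic in $s=b^2$ and $\nu$. This includes the case $l_*=1$, where the center is $b=0$ and $G_\gamma$ is even in $b$. By (\ref{psi}), $G_0(s,0)=0$, while $\partial_\nu G_0(s,0)=\sigma^2$ has a strictly negative derivative in $s$. The equations
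\[
\partial_sG_\gamma=0,\qquad\partial_\nu G_\gamma=l
\]
thus have an invertible Jacobian. For $l$ near $l_*$ they have an analytic solution $s(l)$, $\nu(l)$, with $\nu(l)=O(\gamma)$.

At $b=0$, covariance gives $\ell u=u$, so $\partial_\nu G_\gamma(0,\nu)=1$. Hence $s(1)=0$, and $s(l)>0$ for $l<1$. The solution therefore defines a state $u_l$ with $\cL(u_l)=l$.

Let $u$ be any state with $\cP(u)\le\gamma$. By Lemma 1 it lies in our neighborhood, and we apply (\ref{lower}) with $\nu=\nu(l)$. For this $\nu$ we have $\partial_s^2G_\gamma=O(\gamma)$, so
\[
\cP(u)\ge\cP(u_l)-C\gamma\,[s-s(l)]^2+c\,\|v-v_\gamma\|_\cH^2+\tfrac14|\cL(u)-l| .
\]
On the other hand, $\partial_s\partial_\nu G_\gamma$ is bounded away from zero, so
\[
|s-s(l)|\le C\,|\partial_\nu G_\gamma(s,\nu)-l|\le C'\big(\|v-v_\gamma\|_\cH+|\cL(u)-l|\big).
\]
For small $\gamma$ the negative term is absorbed, and $\cP(u)>\cP(u_l)$ unless $u=u_l$. Thus $F$ is analytic near $l_*$ and the minimizer is unique. For $l<1$ it has $c_0c_1\ne0$ and no rotational symmetry. Finitely many such neighborhoods cover $[l_0/2,1]$, which completes the proof of (A) and (B).

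We finally return to the $N$-body problem and its occupation numbers. The operator $\sum_i(z_i/2-\partial_{\bar z_i})$ acts on the center of mass alone. It raises the energy and the total angular momentum $\hat L$ by one unit each and annihilates no state. So $E(N,L)-L$ is nonincreasing in $L$, as is familiar from the LLL \cite{LS}. Take $0\le l'<l$ and the trial state $u_{l'}^{\otimes N}$. By the law of large numbers, its weight in the sectors $\hat L\le L$ tends to one. By Young's inequality, its interaction energy is at most $N\gamma\cV(u_{l'})$. Since $\hat H-\hat L\ge0$, we obtain $\limsup(E-L)/N\le e(l')-l'$. Letting $l'\to l$ gives
\begin{equation}\label{upper}
\limsup\,(E-L)/N\le\gamma\,[\,1-l/2+F(l)\,].
\end{equation}

For the lower bound we use the quantum de Finetti theorem \cite{HM,LNR} in the following form. Suppose $h$ has compact resolvent and a sequence of bosonic states has $\langle\sum_i h_i\rangle=O(N)$. Then there is a probability measure $\mu$ on normalized functions such that, along a subsequence, every normalized $n$-body density matrix converges in trace norm to $\int|u^{\otimes n}\rangle\langle u^{\otimes n}|\,d\mu(u)$. By (\ref{upper}) this applies to the yrast states. Fatou's lemma gives $\int\langle u,hu\rangle\,d\mu<\infty$.

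For a fixed width $a'>a$, the function $w_a-w_{a'}$ has a nonnegative Fourier transform. Hence
\[
\sum_{i\ne j}w_a(\mathbf r_i-\mathbf r_j)\ge\sum_{i\ne j}w_{a'}(\mathbf r_i-\mathbf r_j)-Nw_a(0).
\]
The last term contributes $O(1/Na^d)$ to the energy per particle. Letting $N\to\infty$ and then $a'\to0$, we see that the interaction energy per particle is asymptotically at least $\gamma\int\cV\,d\mu$.

To use the constraint, let $k^K$ and $\ell^K$ be $k$ and $\ell$ multiplied by the projector onto $h\le K$, and let a bar denote the average over the particles. All these operators commute, and $\ell+k\ge0$. In the sector $\hat L=L$ this implies
\[
\bar k\ge\overline{k^K}+\max\big(\overline{\ell^K}-L/N,\,0\big).
\]
The right side is a continuous function of bounded one-body averages. By polynomial approximation, its expectation value converges to the corresponding integral over $\mu$. We then let $K\to\infty$ by dominated convergence. For $\gamma\le1$ the result is
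\begin{align*}
\liminf\frac{E-L}{N}&\ge\int\big[\langle u,ku\rangle+\gamma\cV(u)+\max(\cL(u)-l,0)\big]\,d\mu\\
&\ge\gamma\int\big[1-l/2+\cP(u)\big]\,d\mu .
\end{align*}
Together with (\ref{upper}), this proves $E/N\to e(l)$ and shows that $\mu$ is concentrated on the minimizers of $\cP$. For $l\ne l_c$ these differ only by phases and rotations, so the occupation fractions converge to $|\langle\phi_m,u_l\rangle|^2$. In the coordinates (\ref{chart1}) we have $n_2=\rho^2$ and $n_3=y$. The remaining statements of (C) follow from the threefold symmetry, from $l=y[3+O(\gamma)]$, and from (\ref{jump}). The theorem is proved.

The occupation numbers also show how far the LLL solution can be trusted. It predicts $n_2\simeq l/2$ and $n_3\simeq\frac23l^{3/2}$ at small $l$ \cite{KMP}. Below $l_c$ the actual values are $n_2=0$ and $n_3\simeq l/3$. For $l_c<l\le l_0$, Eqs.~(\ref{Lambda}) and (\ref{ybranch}) give
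\begin{equation}
n_3=\frac{l_c}3+\frac23\,l^{3/2}+O(\gamma\,l^{1/2}+l^2).
\end{equation}
The LLL value of $n_3$ is thus recovered only for $l\gg\gamma^{2/3}$. At fixed $l>0$, Lemma 1 shows that $u_l\to\psi_l$ as $\gamma\to0$.

To summarize, a weakly repulsive trapped Bose gas passes through exactly one quantum phase transition between rest and the unit vortex, and the transition is of first order. It lies at $L_c\simeq\frac{17}9\delta\,gN^2/\hbar\omega$, which vanishes if $g\to0$ is taken first. The formulas of Bertsch and Papenbrock, which are exact in that limit, therefore cannot show it. A transition between a surface-mode condensate and the vortex branch does exist, as Mottelson expected, but it is caused by the higher Landau levels, and the condensed mode is the octupole. We have not computed a value for $\gamma_0$, and statement (C) is proved for the regularized interaction (\ref{ham}) and not for hard cores. Whether further transitions appear at strong coupling remains open.

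\end{document}
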